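\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\hm}{\widehat{m}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tN}{\mathtt{N}}
\newcommand{\tU}{\mathtt{U}}

\title[Integral parking function interpretations for $\nabla m_\mu$]{Integral parking function interpretations for $\nabla m_{\mu}$ and a counterexample to a conjecture of Sergel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qu and Xin expanded the signed monomial symmetric functions of two-column shape in the functions $C_\alpha$ of Haglund, Morse, and Zabrocki with coefficients in $\mathbb{N}[q]$, and Sergel did the same for hooks. Qiu and Zhang then found a positive expansion for every shape $\mu$, but its coefficients have denominators when $\mu$ has repeated parts. We obtain a recursion without denominators. It gives an expansion over $\mathbb{N}[q]$, and hence a parking function interpretation for $(-1)^{|\mu|-l(\mu)}\nabla m_\mu$, whenever $\mu_1\leq 4$ or $\mu_2\leq 3$. Sergel conjectured a specific expansion over $\mathbb{N}[q]$ for all $\mu$, indexed by bi-brick permutations. We show that her conjecture is false for $\mu=(3j+2,3j+1)$ for every $j\geq 2$.
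\end{abstract}

\maketitle

\noindent
\begin{small}
\emph{Mathematics subject classification}: 05E05; 05A17; 05E10.
\end{small}

\section{Introduction}

The operator $\nabla$ of Bergeron and Garsia sends many familiar symmetric functions to functions that are Schur positive up to sign. The main example is $\nabla e_n$, which Haiman \cite{Hai02} identified with the Frobenius series of the diagonal harmonics, and which the shuffle theorem writes as a sum over parking functions. Haglund, Morse, and Zabrocki \cite{HMZ12} refined that sum by means of the operators
$$C_{a}f[X]=\left(-\frac{1}{q}\right)^{a-1}f\left[X-\frac{1-1/q}{z}\right]\Omega[zX]\bigg|_{z^a}.$$
For a composition $\alpha$ of length $l$, put $C_\alpha=C_{\alpha_1}\cdots C_{\alpha_l}(1)$. The remaining notation is recalled in Section 2.

\begin{thm}[Compositional Shuffle Theorem, \cite{CM18}]\label{t-shuffle}
For $\alpha\vDash n$,
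$$\nabla C_{\alpha}=\sum_{\substack{P\in \mathcal{PF}_{n}\\ touch(P)=\alpha}}q^{dinv(P)}t^{area(P)}F_{ides(P)}.$$
\end{thm}

We call a symmetric function \textbf{integrally $C$-positive} if it is an $\mathbb{N}[q]$-linear combination of the $C_\alpha$. The basic example, from \cite{HMZ12}, is
\begin{equation}\label{e-en}
e_n=\sum_{\alpha\vDash n}C_\alpha .
\end{equation}
By Theorem \ref{t-shuffle}, $\nabla$ of such a function enumerates parking functions with weights in $\mathbb{N}[q]$. It is also Schur positive, since it is a positive sum of LLT polynomials \cite{GH07}.

Write $\hm_\mu=(-1)^{|\mu|-l(\mu)}m_\mu$. Bergeron, Garsia, Haiman, and Tesler \cite[Conjecture IV]{BGHT99} predicted that $\nabla\hm_\mu$ is Schur positive. Sergel \cite{Ser18} proved that $\hm_\mu$ is integrally $C$-positive when $\mu$ is a hook. Qu and Xin proved the same for two-column shapes, by the following recursion.

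\begin{thm}[\cite{QX23}]\label{t-QX}
For $k\geq 1$ and $l\geq 0$,
$$\hm_{2^{k}1^{l}}=\binom{k+l}{k}e_{2k+l}+q\sum_{i=1}^{k}\sum_{j=0}^{l}\binom{i-1+j}{i-1}C_{2i+j}(\hm_{2^{k-i}1^{l-j}}).$$
\end{thm}

Qiu and Zhang have since proved the Schur positivity for all $\mu$. They deduce it from the next result, in which $m_i(\mu)$ is the multiplicity of $i$ in $\mu$.

\begin{thm}[{\cite[Theorem 4.2]{QZ26}}]\label{t-QZ}
For every partition $\mu$, the function $\left(\prod_{i}m_i(\mu)!\right)\hm_\mu$ is integrally $C$-positive.
\end{thm}

The factorials do no harm to Schur positivity, but they leave fractional weights on the parking functions. They cannot simply be cancelled, because the $C_\alpha$ are linearly dependent. In particular, Theorem \ref{t-QZ} does not recover the integrality in the hook and two-column cases. It also leaves open the following conjecture, whose terms are defined in Section 5.

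\begin{cnj}[{Sergel \cite[Conjecture 3.1]{Ser18}}]\label{c-Sergel}
For every partition $\mu$, one can attach to each bi-brick permutation $\Pi$ with $\mu(\Pi)=\mu$ a nonnegative integer $stat(\Pi)$ such that
$$\hm_{\mu}=\sum_{\mu(\Pi)=\mu}q^{stat(\Pi)}C_{\alpha(\Pi)}.$$
\end{cnj}

Our main result removes the factorials for two families of shapes. Together they contain all hooks and all two-column shapes.

\begin{thm}\label{t-main}
If $\mu_1\leq 4$ or $\mu_2\leq 3$, then $\hm_\mu$ is integrally $C$-positive.
\end{thm}

The expansion is produced by an explicit recursion, Theorem \ref{t-rec}, which contains Theorem \ref{t-QX} as a special case. Applying Theorem \ref{t-shuffle} gives the following.

\begin{cor}
Let $\mu\vdash n$ with $\mu_1\leq 4$ or $\mu_2\leq 3$. There are polynomials $w_\mu(\alpha)\in\mathbb{N}[q]$, computed by Theorem \ref{t-rec}, such that
$$\nabla\hm_\mu=\sum_{P\in \mathcal{PF}_{n}}w_\mu(touch(P))\,q^{dinv(P)}t^{area(P)}F_{ides(P)}.$$
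\end{cor}

For $\mu=(3^k)$ the weights have a closed form, given in Theorem \ref{t-3k}.

\begin{exa}
For $k=2$, Theorem \ref{t-3k} reads
\begin{align*}
m_{3,3}={}&e_6+(q+q^2)C_3(e_3)+qC_2C_1(e_3)+(q+q^2)C_6(1)+qC_{2,4}+qC_{5,1}\\
&+(q^2+q^3+q^4)C_{3,3}+(q^2+q^3)(C_{3,2,1}+C_{2,1,3})+q^2C_{2,1,2,1}.
\end{align*}
\end{exa}

Conjecture \ref{c-Sergel} would be the natural extension of Theorem \ref{t-main} to all shapes. Our second result disproves it.

\begin{thm}\label{t-false}
Conjecture \ref{c-Sergel} fails for $\mu=(3j+2,3j+1)$ for every $j\geq 2$. In particular, it fails for $\mu=(8,7)$.
\end{thm}

These shapes have distinct parts, so $\hm_\mu$ is integrally $C$-positive by Theorem \ref{t-QZ}. What fails is the prescribed order of the parts of $\alpha(\Pi)$. We have not been able to decide whether $\hm_\mu$ is integrally $C$-positive for every $\mu$. The smallest shape covered by neither Theorem \ref{t-QZ} nor Theorem \ref{t-main} is $(5,5)$.

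Section 2 fixes notation and collects identities for the Bernstein operators. Section 3 treats the case $\mu=(3^k)$, and Section 4 proves Theorem \ref{t-main}. Section 5, which is independent of Sections 3 and 4, proves Theorem \ref{t-false}.

\section{Definitions}
Our notation for symmetric functions and plethysm is that of \cite{Hag08}.

\subsection{Basic Definitions}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb{Q}(q,t)$, let $\Omega=\sum_{n\geq0}h_n$, and let $[n]_q=1+q+\cdots+q^{n-1}$. The operator $\nabla$ multiplies the modified Macdonald polynomial $\tilde H_\mu$ by $t^{n(\mu)}q^{n(\mu')}$.

\begin{dfn}
A \textbf{parking function} $P\in\mathcal{PF}_n$ is a Dyck path of size $n$ whose north steps carry the labels $1,\dots,n$, increasing up each column. The composition $touch(P)$ lists the distances between consecutive points where the path meets the diagonal.
\end{dfn}

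The statistics $area$, $dinv$ and $ides$ and the fundamental quasisymmetric functions $F_S$ are the usual ones \cite{Hag08,HMZ12}. They enter only through Theorem \ref{t-shuffle}.

\begin{dfn}
For $a\in\mathbb{Z}$, the \textbf{signed Bernstein operator} $S_a$ is
$$S_af[X]=(-1)^{a-1}f\left[X-\frac1z\right]\Omega[zX]\bigg|_{z^a}.$$
We set $L=S_1$ and $Z=-S_0$.
\end{dfn}

Bernstein's theorem \cite[I.5, Example 29]{Mac95} states that $S_as_\lambda=(-1)^{a-1}s_{(a,\lambda)}$ for $a\geq\lambda_1$. In particular $L^a(1)=e_a$ and $Z(1)=1$.

\begin{dfn}
Let $e_i^\perp$ be the adjoint of multiplication by $e_i$ under the Hall scalar product, and let $E(u)=\sum_{i\geq0}u^ie_i^\perp$. Equivalently, $E(-w)f=f[X-w]$.
\end{dfn}

\begin{dfn}\label{d-M}
Let $y_1,y_2,\dots$ be commuting indeterminates, and write $y_\mu=y_{\mu_1}y_{\mu_2}\cdots$. Define
$$R(u)=1-\sum_{b\geq1}y_bu^b,\qquad \frac1{R(u)}=\sum_{i\geq0}\eta_iu^i,\qquad D_j=\sum_{i\geq0}\eta_iC_{j+i},$$
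$$M=\sum_\mu y_\mu\hm_\mu=\prod_iR(-x_i),\qquad M_{a,c}=L^aZ^cM.$$
\end{dfn}

Each $\eta_i=\sum_{\beta\vDash i}y_\beta$ has nonnegative integer coefficients. All operators act on the coefficients of the monomials $y_\mu$. The coefficient of $y_\mu$ in $M_{a,c}$ is $L^aZ^c\hm_\mu$, which is homogeneous of degree $|\mu|+a$.

\subsection{Some Basic Symmetric Function Identities}

The first two identities below are classical, and the third is \cite[Proposition 3.6]{HMZ12}. We include the proofs in order to fix the signs.

\begin{prop}
For $a,b\in\mathbb{Z}$,
\begin{align}
S_aS_b&=-S_{b-1}S_{a+1},\label{e-SS}\\
E(u)S_a&=(S_a-uS_{a-1})E(u),\label{e-ES}\\
S_a&=q^{a-1}\sum_{i\geq0}C_{a+i}e_i^\perp.\label{e-SC}
\end{align}
\end{prop}
\begin{proof}
The function $(-1)^{a+b}S_aS_bf$ is the coefficient of $z^{a+1}w^b$ in
$$(z-w)\,f\left[X-\frac1z-\frac1w\right]\Omega[(z+w)X].$$
This series is antisymmetric in $z$ and $w$, which gives \eqref{e-SS}. The map $E(u)$ is multiplicative, commutes with $f\mapsto f[X-1/z]$, and sends $\Omega[zX]$ to $(1+uz)\Omega[zX]$. This gives \eqref{e-ES}. Finally,
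\begin{align*}
\sum_{i\geq0}C_{a+i}e_i^\perp f
&=\left(-\frac1q\right)^{a-1}\left(E\left(-\frac1{qz}\right)f\right)\left[X-\frac{1-1/q}{z}\right]\Omega[zX]\bigg|_{z^a}\\
&=\left(-\frac1q\right)^{a-1}f\left[X-\frac1z\right]\Omega[zX]\bigg|_{z^a}=q^{1-a}S_af.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{c-LZ}
Let $a,k\geq0$ and $b\geq1$.
\begin{enumerate}
\item[(i)] $Z^kS_b=S_{b-k}L^k$ if $k<b$, and $Z^kS_b=0$ if $k\geq b$.
\item[(ii)] $Z^nf=0$ if $f$ is homogeneous of degree $n\geq1$.
\item[(iii)] $L^aS_j=0$ if $2\leq j\leq a+1$.
\item[(iv)] $E(u)L^k=\sum_{i=0}^ku^iL^{k-i}Z^iE(u)$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{e-SS}, $ZS_b=S_{b-1}L$. For $b=1$ this says $ZL=-ZL$, so $ZL=0$, and (i) follows. Every Schur function of degree $n\geq1$ lies in the image of some $S_b$ with $1\leq b\leq n$, so (i) implies (ii). Again by \eqref{e-SS}, $LS_j=-S_{j-1}S_2$ and $LS_2=0$, so (iii) follows by induction on $j$. By \eqref{e-ES}, $E(u)L^k=(L+uZ)^kE(u)$. Expanding with $ZL=0$ gives (iv).
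\end{proof}

\begin{prop}
For $j\in\mathbb{Z}$,
\begin{align}
E(u)M&=M/R(u),\label{e-EM}\\
S_jM&=\sum_{b\geq1}y_bS_{j+b}M+(-1)^{j-1}h_jM.\label{e-SM}
\end{align}
\end{prop}
\begin{proof}
The product formula for $M$ gives $M[X-w]=M/R(-w)$, which is \eqref{e-EM}. Therefore
$$S_jM-\sum_{b\geq1}y_bS_{j+b}M=(-1)^{j-1}R\left(-\frac1z\right)M\left[X-\frac1z\right]\Omega[zX]\bigg|_{z^j}=(-1)^{j-1}h_jM.\qedhere$$
\end{proof}

\begin{lem}\label{l-key}
For $c,k\geq0$ and $j\geq1$,
\begin{align}
Z^cM&=Z^{c+1}M+\sum_{b>c}y_bS_{b-c}L^cM,\label{e-step}\\
Z^cM&=1+\sum_{k\geq c}\sum_{b>k}y_bS_{b-k}L^kM,\label{e-iter}\\
S_jL^kM&=q^{j-1}\sum_{i=0}^kD_{j+i}M_{k-i,i}.\label{e-SL}
\end{align}
\end{lem}
\begin{proof}
The case $j=0$ of \eqref{e-SM} is $M=ZM+\sum_by_bS_bM$. Applying $Z^c$ and Corollary \ref{c-LZ}(i) gives \eqref{e-step}. By Corollary \ref{c-LZ}(ii), $Z^cM$ tends to $1$ coefficientwise as $c\to\infty$, so \eqref{e-step} telescopes to \eqref{e-iter}. Corollary \ref{c-LZ}(iv) and \eqref{e-EM} give
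$$E(u)L^kM=\sum_{i=0}^k\frac{u^i}{R(u)}M_{k-i,i}.$$
By \eqref{e-SC}, $S_jf$ is obtained from $E(u)f$ by replacing each power $u^i$ with the operator $q^{j-1}C_{j+i}$. This replaces $u^i/R(u)$ with $q^{j-1}D_{j+i}$, which proves \eqref{e-SL}.
\end{proof}

\begin{rem}
The case $c=0$ of \eqref{e-step} and \eqref{e-iter} is an operator form of known recursions for the inverse Kostka matrix; compare \cite{Dua03,ER90}. Sergel \cite{Ser18} already used \eqref{e-SC} for hooks. The point here is to follow all the series $M_{a,c}$ at once.
\end{rem}

\section{The $\mu=(3^k)$ case}

Call a composition $\gamma$ \textbf{admissible} if its parts, reduced modulo $3$, form a word
$$0^{r_0}\;2\,1\;0^{r_1}\;2\,1\;\cdots\;2\,1\;0^{r_s}\qquad(s,r_0,\dots,r_s\geq0).$$
For such $\gamma$, put
$$wt(\gamma)=q^{s}\prod_{i=0}^sq^{r_i}[r_i+1]_q.$$
The empty composition is admissible and has weight $1$.

\begin{thm}\label{t-3k}
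For $k\geq1$,
$$m_{3^k}=\sum_{\substack{\gamma\text{ admissible}\\ |\gamma|\leq3k}}wt(\gamma)\,C_{\gamma_1}\cdots C_{\gamma_{l(\gamma)}}(e_{3k-|\gamma|}).$$
\end{thm}
\begin{proof}
Put $y_3=1$ and $y_b=0$ for $b\neq3$. Then $M=\sum_km_{3^k}$ and $D_j=C_j+C_{j+3}+C_{j+6}+\cdots$. Equations \eqref{e-step} and \eqref{e-SL} give
$$M=ZM+q^2D_3M,\qquad ZM=Z^2M+qD_2LM+qD_3ZM,\qquad LM=D_1M.$$
By \eqref{e-iter}, $Z^2M=1+L^3M$ and $M=1+S_3M+S_2LM+L^3M$. Applying $L^a$ to the last equation and using Corollary \ref{c-LZ}(iii), we get $L^aM=e_a+L^{a+3}M$ for $a\geq2$. Hence $Z^2M=\sum_{k\geq0}e_{3k}$. Now let
$$A=(1-q^2D_3)^{-1}(1-qD_3)^{-1}=\sum_{r\geq0}q^r[r+1]_qD_3^r.$$
The equations above combine to $M=A(Z^2M+qD_2D_1M)$, so
$$M=\sum_{s\geq0}(qAD_2D_1)^sA\Big(\sum_{k\geq0}e_{3k}\Big).$$
The part of degree $3k$ is the stated formula.
\end{proof}

Together with \eqref{e-en} and Theorem \ref{t-shuffle}, this gives the parking function weights.

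\begin{cor}
Let $w(\alpha)$ be the sum of $wt(\gamma)$ over the admissible prefixes $\gamma$ of $\alpha$, including the empty one. Then
$$\nabla m_{3^k}=\sum_{P\in\mathcal{PF}_{3k}}w(touch(P))\,q^{dinv(P)}t^{area(P)}F_{ides(P)}.$$
\end{cor}

\section{Proof of the Main Theorem}

\subsection{The recursion}
Recall that $M=M_{0,0}$ is the generating function of the $\hm_\mu$.

\begin{thm}\label{t-rec}
For $c\geq0$ and $a\geq1$,
\begin{align}
M_{0,c}&=1+\sum_{k\geq c}\sum_{b>k}q^{b-k-1}y_b\sum_{i=0}^kD_{b-k+i}M_{k-i,i},\label{e-R1}\\
M_{a,0}&=\sum_{i=0}^{a-1}D_{i+1}M_{a-1-i,i},\label{e-R2}\\
M_{1,1}&=C_1M_{0,1}+\sum_{b\geq2}y_b\left(D_{b+1}M_{0,1}+q^{b-2}D_2D_{b-1}M_{0,0}\right).\label{e-R3}
\end{align}
Moreover, if we set $y_b=0$ for all $b>d$, then for all $a,c\geq0$ with $a+c\geq d-1$,
\begin{equation}\label{e-R4}
M_{a,c}=e_a+\sum_{b>c}\sum_{i\geq0}y_b\eta_i\,e_{a+b+i}.
\end{equation}
\end{thm}
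\begin{proof}
Substituting \eqref{e-SL} into \eqref{e-iter} gives \eqref{e-R1}. Equation \eqref{e-R2} is \eqref{e-SL} with $j=1$ and $k=a-1$.

We turn to \eqref{e-R3}. By \eqref{e-ES}, $E(u)Z=(Z+uS_{-1})E(u)$. The case $j=-1$ of \eqref{e-SM} is
$$S_{-1}M=-y_1ZM+\sum_{b\geq2}y_bS_{b-1}M.$$
Using \eqref{e-EM}, we obtain
$$E(u)ZM=\frac{1-y_1u}{R(u)}\,ZM+\frac{u}{R(u)}\sum_{b\geq2}y_bS_{b-1}M.$$
The negative term is absorbed, because
$$\frac{1-y_1u}{R(u)}=1+\sum_{b\geq2}y_b\frac{u^b}{R(u)}.$$
By \eqref{e-SC}, $LZM$ is obtained from $E(u)ZM$ by replacing $u^i$ with $C_{i+1}$. Since $S_{b-1}M=q^{b-2}D_{b-1}M$ by \eqref{e-SL}, the result is \eqref{e-R3}.

Finally, suppose that $y_b=0$ for $b>d$ and that $a+c\geq d-1$. Apply $L^a$ to \eqref{e-iter}. Each operator $S_{b-k}$ that occurs satisfies $1\leq b-k\leq d-c\leq a+1$. By Corollary \ref{c-LZ}(iii), only the terms with $b-k=1$ survive, so
\begin{equation}\label{e-top}
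M_{a,c}=e_a+\sum_{b>c}y_bM_{a+b,0}.
\end{equation}
Iterating the case $c=0$ gives $M_{a',0}=\sum_{i\geq0}\eta_ie_{a'+i}$ for every $a'\geq d-1$. In \eqref{e-top} we have $a+b>a+c\geq d-1$, so this formula applies and yields \eqref{e-R4}.
\end{proof}

\begin{rem}
For $d=2$, equations \eqref{e-iter}, \eqref{e-SL} and \eqref{e-R4} give
$$M=1+y_1M_{1,0}+y_2M_{2,0}+y_2S_2M=\sum_{n\geq0}\eta_ne_n+qy_2D_2M.$$
The coefficient of $y_2^ky_1^l$ in this identity is Theorem \ref{t-QX}.
\end{rem}

\subsection{The proof}
Theorem \ref{t-main} is the case $a=c=0$ of the following statement.

\begin{thm}
The function $L^aZ^c\hm_\mu$ is integrally $C$-positive in each of these cases:
\begin{enumerate}
\item[(i)] $\mu_1\leq4$, and $a,c\geq0$ are arbitrary;
\item[(ii)] $\mu_2\leq3$ and $a+c\leq2$.
\end{enumerate}
\end{thm}
\begin{proof}
If $a+c\leq2$, then $M_{a,c}$ is the left side of \eqref{e-R1}, \eqref{e-R2} or \eqref{e-R3}. Take the coefficient of $y_\mu$ in that equation. Apart from the constant $1$ when $\mu$ is empty, this writes $L^aZ^c\hm_\mu$ as a finite $\mathbb{N}[q]$-linear combination of terms
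\begin{equation}\label{e-term}
C_{j_1}\cdots C_{j_r}\big(L^{a'}Z^{c'}\hm_\nu\big),\qquad r\geq1,\quad j_1,\dots,j_r\geq1,
\end{equation}
where the parts of $\nu$ form a sub-multiset of the parts of $\mu$. The function $L^{a'}Z^{c'}\hm_\nu$ has smaller degree than $L^aZ^c\hm_\mu$. The operators $C_j$ with $j\geq1$ preserve integral $C$-positivity. So we may argue by induction on the degree.

(i) We may set $y_b=0$ for $b>4$. If $a+c\geq3$, the claim follows from \eqref{e-R4} with $d=4$ and from \eqref{e-en}. If $a+c\leq2$, every term \eqref{e-term} has $\nu_1\leq4$, and the induction hypothesis applies.

(ii) Every term \eqref{e-term} has $\nu_2\leq3$. If $a'+c'\leq2$, the induction hypothesis applies. A term with $a'+c'\geq3$ can only come from a summand of \eqref{e-R1} with $b>k\geq3$. The factor $y_b$ then uses up the only part of $\mu$ that exceeds $3$. Hence $\nu_1\leq3$, and part (i) applies.
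\end{proof}

\begin{rem}
To treat five columns in the same way, one would need a positive recursion for $M_{2,1}$. The method used for \eqref{e-R3} produces the term $LS_3M$, whose constant coefficient is $-s_{2,2}=h_3h_1-h_2^2$. This function is not $C$-positive, since $C_\alpha=(-1)^{|\alpha|-l(\alpha)}h_\alpha$ at $q=1$.
\end{rem}

\section{Sergel's conjecture}

\subsection{Bi-brick permutations}
We recall the definitions from \cite[Section 3]{Ser18}, which build on \cite{KR06}.

A \textbf{bi-brick cycle} is a circle of cells tiled twice, once by inner bricks and once by outer bricks. It is considered up to rotation and must have no nontrivial rotational symmetry. A \textbf{bi-brick permutation} $\Pi$ is a multiset of bi-brick cycles. The lengths of its inner bricks form the partition $\mu(\Pi)$.

Read a cycle $\mathcal{C}$ clockwise, and record one letter for each cell:
\begin{itemize}
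\item $\tB$ if an inner and an outer brick both start there;
\item $\tL$ if only an outer brick starts there;
\item $\tU$ if only an inner brick starts there;
\item $\tN$ if no brick starts there.
\end{itemize}
Order the letters by $\tB<\tL<\tN<\tU$. The \textbf{Lyndon word} of $\mathcal{C}$ is the lexicographically least rotation of this circular word.

If $\mathcal{C}$ contains a $\tB$, then $\alpha(\mathcal{C})$ lists the lengths of the outer bricks in the order in which they occur in the Lyndon word. Otherwise, turn the inner bricks clockwise until a $\tB$ first appears, call the new cycle $\widehat{\mathcal{C}}$, and put $\alpha(\mathcal{C})=\alpha(\widehat{\mathcal{C}})$. Finally, $\alpha(\Pi)$ is the concatenation of the $\alpha(\mathcal{C})$ over the cycles of $\Pi$, taken in decreasing order of the Lyndon words of the original, unturned cycles.

\subsection{A first-order obstruction}
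Setting $q=1$ in a $C$-expansion gives the $h$-expansion. This observation, which Sergel credits to Garsia, is the origin of her model. We go one order further in $q-1$.

Call a composition \textbf{rising} if it has two \textbf{exceptional} parts, equal to $2$ and $4$ or to $1$ and $5$, if the smaller of them comes first, and if all its other parts equal $3$.

\begin{lem}\label{l-first}
Let $f$ be homogeneous of degree $3m$ and independent of $q$. Suppose that $f=\sum_{\Pi}q^{stat(\Pi)}C_{\alpha(\Pi)}$, where $\Pi$ runs over a finite set, $stat(\Pi)\in\mathbb{Z}$ and $\alpha(\Pi)\vDash3m$. Let $N_0$, $N_1$ and $N_2$ count those $\Pi$ for which $\alpha(\Pi)$ is, respectively, equal to $(3^m)$, a rearrangement of $(3^{m-1},2,1)$, and rising. Then
$$\sum_{\alpha(\Pi)=(3^m)}stat(\Pi)=2mN_0-N_1+N_2.$$
\end{lem}
\begin{proof}
Let $\alpha\vDash n=3m$ have length $l$. The definition of $C_a$ gives
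$$C_\alpha=\left(-\frac1q\right)^{n-l}\prod_{i<j}\frac{1-z_j/z_i}{1-z_j/(qz_i)}\prod_{i}\Omega[z_iX]\bigg|_{z^\alpha},$$
where the fractions are expanded in powers of $z_j/z_i$. We have
$$\frac{1-w}{1-w/q}=1-(q-1)\sum_{k\geq1}w^k+O\big((q-1)^2\big).$$
Hence the derivative of $q^sC_\alpha$ at $q=1$ is
$$(-1)^{n-l}\Big((s-n+l)h_\alpha-\sum_{i<j}\sum_{k=1}^{\alpha_j}h_{\alpha+k\epsilon_i-k\epsilon_j}\Big),$$
where $\epsilon_i$ is the $i$th unit vector.

A term of the double sum equals $h_{3^m}$ in exactly two situations. In the first, $(\alpha_i,\alpha_j)=(3-k,3+k)$ and $\alpha$ is rising, so $l=m$. In the second, $k=\alpha_j$ and $\{\alpha_i,\alpha_j\}=\{1,2\}$, all other parts being $3$, so $l=m+1$. In either situation, $\alpha$ determines $i$, $j$ and $k$.

The derivative of $f$ is zero. Taking the coefficient of $(-1)^{n-m}h_{3^m}$ in it, we find
$$\sum_{\alpha(\Pi)=(3^m)}\big(stat(\Pi)-2m\big)-N_2+N_1=0.\qedhere$$
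\end{proof}

\subsection{The counterexamples}
Fix $j\geq1$, and put
$$b=3j+2,\qquad c=3j+1,\qquad \mu=(b,c),\qquad m=2j+1.$$
A bi-brick permutation with $\mu(\Pi)=\mu$ is either one cycle of length $3m$ or two cycles of lengths $b$ and $c$. Rotational symmetry cannot occur. In the case of two cycles, reduction modulo $3$ shows that, for the compositions counted by $N_1$ and $N_2$, each cycle contains exactly one of the two outer bricks of length different from $3$.

\begin{prop}\label{p-count}
For the bi-brick permutations with $\mu(\Pi)=(3j+2,3j+1)$,
$$N_0=3,\qquad N_1=21j^2+21j+5,\qquad N_2=19j^2+11j.$$
\end{prop}
\begin{proof}
If all outer bricks have length $3$, there is only one cycle, and the two tilings have $3$ relative positions. So $N_0=3$.

For $N_1$, the bricks $3^{2j},2,1$ have $2j+1$ cyclic arrangements. Each can be placed in $3m$ ways on a single cycle. With two cycles, the outer bricks are $3^j,2$ and $3^j,1$, and they can be placed in $b$ and $c$ ways. Thus
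$$N_1=3(2j+1)^2+(3j+2)(3j+1)=21j^2+21j+5.$$

To compute $N_2$, we need some notation. For $\beta\in\{(b,c),(c,b)\}$ and $\alpha\vDash3m$, let $W(\beta,\alpha)$ be the word of a row of cells with inner bricks $\beta$ and outer bricks $\alpha$. It starts with $\tB$. For each pair of exceptional parts, there are $T=\binom m2=j(2j+1)$ rising compositions. We split the count into three cases.

\smallskip
\emph{Case 1: every cycle contains a $\tB$.} As in \cite[Section 4]{Ser18}, factor $W(\beta,\alpha)$ into weakly decreasing Lyndon words \cite[Theorem 5.1.5]{Lot83}. Every factor starts with $\tB$. So the factorization is a bijection from the pairs $(\beta,\alpha)$ to the bi-brick permutations of this case, and $\alpha(\Pi)=\alpha$. There are two choices of $\beta$ and $2T$ rising compositions, so this case contributes $4T$.

\smallskip
\emph{Case 2: there are two cycles, and at least one has no $\tB$.} Let $\mathcal{C}_-$ be the cycle with the smaller exceptional brick and $\mathcal{C}_+$ the other one. Then $\alpha(\Pi)$ is rising exactly when $\mathcal{C}_-$ has the larger Lyndon word. This holds if only $\mathcal{C}_+$ contains a $\tB$, and fails if only $\mathcal{C}_-$ does.

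We claim that it also fails if neither cycle contains a $\tB$. Compare the two Lyndon words with $W_0=\tL\tN\tN\tL\tN\tN\cdots$. The outer bricks of $\mathcal{C}_+$ have length at least $3$, and one is longer. So its Lyndon word differs from $W_0$ at some position, and is larger at the first such position. The cycle $\mathcal{C}_-$ has a single $\tU$. If this $\tU$ is not in the exceptional brick, the Lyndon word of $\mathcal{C}_-$ begins with $\tL\tL$ or $\tL\tN\tL$, and is smaller than that of $\mathcal{C}_+$. Otherwise the exceptional brick has length $2$, and the Lyndon word of $\mathcal{C}_-$ is $(\tL\tN\tN)^j\tL\tU$. This agrees with $W_0$ in the first $3j+1$ positions, while $\mathcal{C}_+$ has length $3j+1$. So it is again the smaller word, and the claim holds.

It remains to count the pairs in which only $\mathcal{C}_+$ contains a $\tB$. The cycle $\mathcal{C}_+$ has $j$ outer bricks, so there are $j$ choices for it. The cycle $\mathcal{C}_-$ has $j+1$ outer bricks. There are $b-(j+1)=2j+1$ choices for it if its exceptional brick is $2$, and $c-(j+1)=2j$ if that brick is $1$. This case contributes $T+2j^2$.

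\smallskip
\emph{Case 3: there is one cycle $\mathcal{C}$, and it has no $\tB$.} We first show that $W(\beta,\alpha)$ is a Lyndon word whenever $\alpha$ is rising. This is clear if it has only one $\tB$. Otherwise $W(\beta,\alpha)=UV$, where $U$ and $V$ start with $\tB$, the word $U$ contains the smaller exceptional brick, and $V$ contains the larger one. At the first position where it differs from $\tB\tN\tN\tL\tN\tN\tL\cdots$, the word $UV$ is smaller, and the word $VU$ is larger. So $UV<VU$, as required.

The possible cycles $\widehat{\mathcal{C}}$ therefore correspond to the pairs $(\beta,\alpha)$ with $\alpha$ rising. Let $\delta$ be the distance from $\beta_1$ to the largest partial sum of $\alpha$ that is strictly less than $\beta_1$. If we turn the inner bricks of $\widehat{\mathcal{C}}$ counterclockwise, a $\tB$ next appears after $\min(\alpha_m,\delta)$ steps. Hence exactly
$$\min(\alpha_m,\delta)-1$$
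cycles $\mathcal{C}$ give rise to $\widehat{\mathcal{C}}$. Note that $\alpha_m\geq3$.

Let the exceptional parts $3-k$ and $3+k$ be in positions $p<p'$. The $i$th partial sum of $\alpha$ is $3i-k$ if $p\leq i<p'$, and is $3i$ otherwise. Put $A=j(j+1)$, which is the number of pairs with $p\leq j<p'$. The values of $\delta$ are as follows.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|c|c}
k&\beta_1&\text{positions}&\text{number}&\delta&\min(\alpha_m,\delta)-1\\\hline
1&c&p\leq j<p'&A&2&1\\
 & &\text{otherwise}&T-A&1&0\\\hline
1&b&p\leq j<p'&A&3&2\\
 & &\text{otherwise}&T-A&2&1\\\hline
2&c&p\leq j<p'&A&3&2\\
 & &\text{otherwise}&T-A&1&0\\\hline
2&b&p\leq j+1<p'&A&1&0\\
 & &p'=j+1&j&4&2\\
 & &p'\leq j\text{ or }p>j+1&j(j-1)&2&1
\end{array}$$
In the row with $\delta=4$ we used that $\alpha_m=3$, which holds because $p'<m$. The four blocks contribute $A$, $T+A$, $2A$ and $A$, for a total of $T+5A$.

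\smallskip
Adding the three cases gives $N_2=6T+5A+2j^2=19j^2+11j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-false}]
Suppose that Conjecture \ref{c-Sergel} holds for $\mu=(3j+2,3j+1)$. By Lemma \ref{l-first} and Proposition \ref{p-count},
\begin{align*}
\sum_{\alpha(\Pi)=(3^{2j+1})}stat(\Pi)&=6(2j+1)-(21j^2+21j+5)+(19j^2+11j)\\
&=1+2j-2j^2.
\end{align*}
This is negative for $j\geq2$, although each $stat(\Pi)$ is nonnegative. For $\mu=(8,7)$, the value is $30-131+98=-3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHT99}
F. Bergeron, A. M. Garsia, M. Haiman, and G. Tesler.
\newblock Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions.
\newblock {\em Methods Appl. Anal.}, 6(3):363--420, 1999.

\bibitem{CM18}
E. Carlsson and A. Mellit.
\newblock A proof of the shuffle conjecture.
\newblock {\em J. Amer. Math. Soc.}, 31(3):661--697, 2018.

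\bibitem{Dua03}
H. Duan.
\newblock On the inverse Kostka matrix.
\newblock {\em J. Combin. Theory Ser. A}, 103(2):363--376, 2003.

\bibitem{ER90}
\"O. E\u{g}ecio\u{g}lu and J. B. Remmel.
\newblock A combinatorial interpretation of the inverse Kostka matrix.
\newblock {\em Linear Multilinear Algebra}, 26:59--84, 1990.

\bibitem{GH07}
I. Grojnowski and M. Haiman.
\newblock Affine Hecke algebras and positivity of LLT and Macdonald polynomials.
\newblock Unpublished manuscript, 2007.

\bibitem{Hag08}
J. Haglund.
\newblock {\em The $q,t$-Catalan numbers and the space of diagonal harmonics}.
\newblock University Lecture Series 41, American Mathematical Society, 2008.

\bibitem{HMZ12}
J. Haglund, J. Morse, and M. Zabrocki.
\newblock A compositional shuffle conjecture specifying touch points of the Dyck path.
\newblock {\em Canad. J. Math.}, 64(4):822--844, 2012.

\bibitem{Hai02}
M. Haiman.
\newblock Vanishing theorems and character formulas for the Hilbert scheme of points in the plane.
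\newblock {\em Invent. Math.}, 149:371--407, 2002.

\bibitem{KR06}
A. Kulikauskas and J. Remmel.
\newblock Lyndon words and transition matrices between elementary, homogeneous and monomial symmetric functions.
\newblock {\em Electron. J. Combin.}, 13:R18, 2006.

\bibitem{Lot83}
M. Lothaire.
\newblock {\em Combinatorics on Words}.
\newblock Addison-Wesley, 1983.

\bibitem{Mac95}
I. G. Macdonald.
\newblock {\em Symmetric Functions and Hall Polynomials}.
\newblock Second edition, Oxford University Press, 1995.

\bibitem{QZ26}
D. Qiu and M. Zhang.
\newblock The Schur positivity of $\nabla m_\mu$.
\newblock arXiv:2607.00940, 2026.

\bibitem{QX23}
M. Qu and G. Xin.
\newblock A parking function interpretation for $(-1)^k\nabla m_{2^k1^l}$.
\newblock arXiv:2312.16824, 2023.

\bibitem{Ser18}
E. Sergel.
\newblock A combinatorial model for $\nabla m_\mu$.
\newblock arXiv:1804.06037, 2018.

\end{thebibliography}

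\end{document}
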